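\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\title{The Circular Unitary Ensemble at the microscopic scale:\\
a short proof of almost sure convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chhaibi, Najnudel and Nikeghbali proved that, when Haar unitary matrices of all sizes are coupled as a virtual isometry, their rescaled characteristic polynomials converge almost surely to a principal value product over a sine-kernel process. We give a short, self-contained proof. Convergence follows from the backward martingale theorem, applied to a single entry of the Cayley transform. The limit is then identified along a random subsequence, using only that the variance of the number of eigenvalues in an arc is at most its mean. The almost sure convergence of the rescaled eigenangles, an input of the original proof, is obtained on the way.
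\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Keating and Snaith \cite{KS}, the characteristic polynomial of a Haar unitary matrix has served as a model for the Riemann zeta function on the critical line. Chhaibi, Najnudel and Nikeghbali \cite{CNN} showed that, on the scale of the eigenvalue spacing, this polynomial has a limit: a random entire function, now called the stochastic zeta function. For a natural coupling of the dimensions, the convergence is almost sure.

The difficulty is that the limit is a conditionally convergent product, so that convergence of the zeros is not enough. The remedy in \cite{CNN} is an almost sure bound on all the eigenangles in all dimensions at once. We avoid such a bound by treating two questions separately.
\begin{enumerate}
\item \textbf{Existence of the limit.} The Cayley transforms of the coupled matrices are the corners of one infinite Hermitian matrix. The conditional law of its first entry, given the spectra of the corners of size at least $n$, is a backward martingale. Its convergence forces that of the characteristic polynomials. This step needs no estimate on the eigenvalues.
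\item \textbf{Identification of the limit.} Once the whole sequence is known to converge, its limit can be computed along any subsequence, even a random one. Fatou's lemma and a crude variance bound supply a subsequence along which the product converges in a dominated way.
\end{enumerate}

\subsection{The characteristic polynomial of random unitary matrices}

Let $U_n$ be Haar distributed on $U(n)$, and set
$$Z_n(X)=\det(I-U_n^{-1}X),\qquad \xi_n(z)=\frac{Z_n(e^{2i\pi z/n})}{Z_n(1)}.$$
Almost surely the eigenvalues of $U_n$ are distinct and different from $1$. We list all their real arguments as
$$\dots<\theta_{-1}^{(n)}<\theta_0^{(n)}<0<\theta_1^{(n)}<\theta_2^{(n)}<\dots$$
and put $y_k^{(n)}=\frac{n}{2\pi}\theta_k^{(n)}$. These are the zeros of $\xi_n$. They are simple, and $y_{k+n}^{(n)}=y_k^{(n)}+n$.

The only result of random matrix theory that we shall quote is the classical formula for the correlation functions (\cite{Dyson}; see also \cite[Chapter 3]{Meckes}).

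\begin{proposition}\label{prop:dyson}
Let $K_n(u)=\frac{\sin(\pi u)}{n\sin(\pi u/n)}$, with $K_n(0)=1$. For every open interval $J$ of length $|J|\le n$, every $r\ge1$ and every bounded Borel function $F$ on $\R^r$ vanishing outside $J^r$,
\begin{equation}\label{eq:dyson}
\E\sum_{k_1,\dots,k_r\ \mathrm{distinct}}F\big(y^{(n)}_{k_1},\dots,y^{(n)}_{k_r}\big)
=\int_{J^r}F(u)\det\big(K_n(u_a-u_b)\big)_{a,b=1}^r\,du .
\end{equation}
\end{proposition}

Since $K_n(u)=\frac1n\sum_{l=0}^{n-1}e^{i\pi(2l-n+1)u/n}$, the determinant is a Gram determinant of unit vectors, and so it lies in $[0,1]$. The number $X$ of points $y_k^{(n)}$ in $J$ therefore satisfies
\begin{equation}\label{eq:factorial}
\E X=|J|,\qquad \E\big[X(X-1)\cdots(X-r+1)\big]\le |J|^r .
\end{equation}
A \emph{sine-kernel process} is a simple point process on $\R$ whose correlation functions are $\det(K(u_a-u_b))_{a,b=1}^r$, where $K(u)=\frac{\sin(\pi u)}{\pi u}$ and $K(0)=1$. The distributional form of the result of \cite{CNN} reads as follows.

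\begin{thm}\label{thm:law}
For the topology of locally uniform convergence on $\C$, the sequence $(\xi_n)$ converges in law to a random entire function whose zeros are real and form a sine-kernel process.
\end{thm}

Other proofs of this statement are known. They rest on the theory of random Herglotz functions \cite{AW,Sodin}, on general criteria for products over point processes \cite{CHNNR,NN}, or on random Dirac operators \cite{VV}. They do not address the coupling to which we now turn.

\subsection{Virtual isometries and almost sure convergence}

Take independent vectors $x_n$, $n\ge1$, with $x_n$ uniform on the unit sphere of $\C^n$. Almost surely $x_n$ differs from the last basis vector $e_n$. Let $R_n$ be the unique unitary matrix such that $R_ne_n=x_n$ and $R_n-I$ has rank one, and define
\begin{equation}\label{eq:coupling}
U_1=x_1,\qquad U_n=R_n\,(U_{n-1}\oplus1)\quad(n\ge2).
\end{equation}
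This is the \emph{virtual isometry} of \cite{BNN}. Each $U_n$ is Haar distributed \cite{BHNY}: indeed $U_ne_n=x_n$ is uniform and, by induction, $U_n$ is conditionally uniform on the coset $\{U:Ue_n=x_n\}$. We use this coupling throughout. The main theorem of \cite{CNN} is the following.

\begin{thm}\label{thm:main}
Almost surely, the limit $y_k=\lim_{n\to\infty}y_k^{(n)}$ exists and is nonzero for every $k\in\Z$, and
\begin{equation}\label{eq:main}
\xi_n(z)\underset{n\to\infty}{\longrightarrow}\xi_\infty(z)
=e^{i\pi z}\Big(1-\frac z{y_0}\Big)\prod_{k\ge1}\Big[\Big(1-\frac z{y_k}\Big)\Big(1-\frac z{y_{-k}}\Big)\Big]
\end{equation}
uniformly on compact subsets of $\C$, the product being absolutely convergent. The points $y_k$ are the zeros of $\xi_\infty$, and they form a sine-kernel process.
\end{thm}

Theorem \ref{thm:law} follows, since the law of $\xi_n$ does not depend on the coupling.

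Two routes to the almost sure convergence are known to us. The original one combines a rate of convergence for the eigenangles, taken from \cite{MNN}, with a bound on the maximum of the argument of $Z_n$ and with exponential concentration for the sine-kernel process. The second, and the closest to ours, is due to Assiotis \cite{Assiotis}. His deduction is short, but it builds on the Olshanski--Vershik analysis of ergodic measures on infinite Hermitian matrices \cite{OV}, on the ergodic decomposition of Borodin and Olshanski \cite{BO}, and on Qiu's determination of the two parameters that remain \cite{Qiu}. None of these results is used below.

Several of our ingredients are old, although we prove them all. The corner structure of Lemma \ref{lem:corner} is due to Neretin \cite{Neretin}, and it was matched with \eqref{eq:coupling} in \cite{BNN}. Proposition \ref{prop:martingale} is the simplest instance of Vershik's ergodic method, in the martingale form of \cite[Remark 3.6]{OV}. Lemma \ref{lem:analytic} is in substance part of the Curry--Schoenberg theorem on limits of B-splines \cite{CS}, and its last step goes back to Lindwart and P\'olya \cite{LP}. The relevance of \cite{CS} to random matrices was pointed out by Okounkov (see \cite[Section 8]{OV}), and an implication of the same kind is a step in the work of Assiotis and Najnudel on $\beta$-ensembles \cite{AN}. Finally, polynomial bounds on the number variance are used for convergence in law in \cite{CHNNR,NN}.

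Our contribution is the shortcut. One matrix entry gives the convergence directly, with no classification or decomposition of measures, and a random subsequence then gives the product, with no almost sure estimate valid for all $n$. The method yields no rate of convergence; none is asserted in Theorem \ref{thm:main}.

\subsection{Outline of the paper}

Sections \ref{sec:cayley} and \ref{sec:convergence} prove that $\xi_n$ converges almost surely. Section \ref{sec:estimate} constructs the subsequence, and Section \ref{sec:product} identifies the limit and the law of its zeros. Apart from Proposition \ref{prop:dyson}, we use only textbook facts, chiefly the backward martingale theorem, the theorems of Vitali and Hurwitz, and Euler's product for the sine.

\section{Proof of Theorem \ref{thm:main}}

\subsection{On the Cayley transform of a virtual isometry}\label{sec:cayley}

Consider the Hermitian matrix
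$$H_n=i(U_n+I)(U_n-I)^{-1}=iI+2i(U_n-I)^{-1},$$
whose eigenvalues are $h_j^{(n)}=\cot(\theta_j^{(n)}/2)$, $1\le j\le n$. Like that of $U_n$, its law is invariant under unitary conjugation.

\begin{lemma}\label{lem:corner}
For $n\ge2$, the top left corner of size $n-1$ of $H_n$ is $H_{n-1}$.
\end{lemma}

\begin{proof}
Let $V=U_{n-1}\oplus1$. The matrix $U_n-V=(R_n-I)V$ has rank one, so its range is spanned by the nonzero vector $(U_n-V)e_n=(U_n-I)e_n$. For $w\in\C^{n-1}\subset\C^n$ we may thus write $(U_n-V)w=c\,(U_n-I)e_n$ with $c\in\C$, and then
$$(U_n-I)(w-ce_n)=(V-I)w=(U_{n-1}-I)w .$$
Hence $(U_n-I)^{-1}$, followed by the projection onto $\C^{n-1}$, sends $(U_{n-1}-I)w$ to $w$. This says that the corner of $(U_n-I)^{-1}$ is $(U_{n-1}-I)^{-1}$.
\end{proof}

In particular, the real number $H_1$ is the top left entry of every $H_n$. For fixed $H_n$, let $\mu_n$ be the law of $v^*H_nv$ when $v$ is uniform on the unit sphere of $\C^n$. Diagonalizing $H_n$ shows that $\mu_n$ is also the law of $\sum_jh_j^{(n)}|v_j|^2$. It is thus a random probability measure that depends only on the spectrum of $H_n$.

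\begin{proposition}\label{prop:martingale}
Almost surely, $\mu_n$ converges weakly to a probability measure on $\R$.
\end{proposition}

\begin{proof}
Let $\Gc_n$ be the $\sigma$-algebra generated by the spectra of the matrices $H_m$, $m\ge n$. Fix $N\ge n$ and a unit vector $v\in\C^n$, and choose $W\in U(n)$ with first column $v$. Replace $H_N$ by $(W\oplus I)^*H_N(W\oplus I)$. This preserves its law, leaves unchanged the spectra of its corners $H_n,\dots,H_N$, and turns its top left entry $H_1$ into $v^*H_nv$. Therefore, if $q\in\R$ and $A$ is an event defined by these spectra,
$$\P(A\cap\{H_1\le q\})=\P(A\cap\{v^*H_nv\le q\}).$$
Averaging over $v$ turns the right-hand side into $\E[\mathbf 1_A\,\mu_n((-\infty,q])]$. As $N$ varies, the events $A$ form an algebra generating $\Gc_n$, and so
$$\mu_n((-\infty,q])=\P(H_1\le q\mid\Gc_n).$$
Let $\mu_\infty$ be a regular conditional law of $H_1$ given $\bigcap_n\Gc_n$. By the backward martingale theorem, almost surely $\mu_n((-\infty,q])\to\mu_\infty((-\infty,q])$ for all rational $q$. This implies weak convergence.
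\end{proof}

\subsection{Convergence of the characteristic polynomial}\label{sec:convergence}

The next lemma is deterministic.

\begin{lemma}\label{lem:analytic}
Let $h_j^{(n)}$, $1\le j\le n$, be real numbers such that $\sum_jh_j^{(n)}|v_j|^2$, with $v$ uniform on the unit sphere of $\C^n$, converges in law as $n\to\infty$. Then the polynomials
$$P_n(z)=\prod_{j=1}^n\Big(1-\frac{z\,h_j^{(n)}}n\Big)$$
converge uniformly on compact subsets of $\C$.
\end{lemma}

\begin{proof}
Write $a_j=h_j^{(n)}/n$, and take $v=g/\|g\|$ for a standard complex Gaussian vector $g\in\C^n$. Since $\|g\|^2/n\to1$ in probability, the variables
$$S_n=\sum_ja_j|g_j|^2=\frac{\|g\|^2}n\sum_jh_j^{(n)}|v_j|^2$$
converge in law. The $|g_j|^2$ are independent standard exponential variables. So $S_n$ has mean $b_n=\sum_ja_j$, variance $\sigma_n^2=\sum_ja_j^2$, and characteristic function
$$\E\,e^{itS_n}=\frac1{P_n(it)} .$$
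The limiting characteristic function has no zero on some interval $[0,\delta]$ with $\delta>0$. Hence $P_n(it)$ has a finite limit for every $t\in[0,\delta]$.

It follows that $\sigma_n$ is bounded, because
$$\delta^2\sigma_n^2\le\prod_j(1+\delta^2a_j^2)=|P_n(i\delta)|^2 .$$
By Chebyshev's inequality, $(S_n-b_n)$ is then tight. Since $(S_n)$ is tight too, $b_n$ is bounded. Finally, for all $z\in\C$,
$$|P_n(z)|^2=\prod_j\big(1-2a_j\operatorname{Re}z+a_j^2|z|^2\big)\le\exp\big(-2b_n\operatorname{Re}z+\sigma_n^2|z|^2\big).$$
The sequence $(P_n)$ is therefore locally bounded on $\C$. It converges on the segment $[0,i\delta]$, and Vitali's theorem concludes the proof.
\end{proof}

\begin{corollary}\label{cor:convergence}
Almost surely, $\xi_n$ converges uniformly on compact sets to an entire function $\xi_\infty$ with $\xi_\infty(0)=1$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:martingale} and Lemma \ref{lem:analytic}, almost surely $P_n(z)=\det(I-zH_n/n)$ converges locally uniformly to an entire function $P_\infty$. The identity $1-e^{-i\varphi}=2ie^{-i\varphi/2}\sin(\varphi/2)$ gives
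\begin{equation}\label{eq:sines}
\xi_n(z)=\prod_{j=1}^n\frac{1-e^{2i\pi z/n-i\theta_j^{(n)}}}{1-e^{-i\theta_j^{(n)}}}
=e^{i\pi z}\prod_{j=1}^n\frac{\sin\big(\pi(y_j^{(n)}-z)/n\big)}{\sin\big(\pi y_j^{(n)}/n\big)} .
\end{equation}
The $j$-th quotient of sines equals $\cos(\pi z/n)-h_j^{(n)}\sin(\pi z/n)$. Thus, for $|z|<n/2$,
$$\xi_n(z)=e^{i\pi z}\cos^n(\pi z/n)\,P_n\big(n\tan(\pi z/n)\big),$$
which tends locally uniformly to $\xi_\infty(z):=e^{i\pi z}P_\infty(\pi z)$.
\end{proof}

\subsection{An estimate for the eigenangles along a subsequence}\label{sec:estimate}

\begin{proposition}\label{prop:subsequence}
Almost surely, there are a constant $C<\infty$ and an infinite set $\Nc$ of positive integers, both random, such that
\begin{equation}\label{eq:rigidity}
|y_k^{(n)}-k|\le C(1+|k|)^{3/4}\qquad\text{for all }n\in\Nc\text{ and }k\in\Z .
\end{equation}
\end{proposition}

\begin{proof}
Let $N_n(x)=\max\{k\in\Z:y_k^{(n)}\le x\}$. If $0<|x|\le n$, then almost surely $N_n(x)=\operatorname{sgn}(x)X$, where $X$ is the number of points between $0$ and $x$. By \eqref{eq:factorial}, $\E X=|x|$ and $\E[X(X-1)]\le x^2$, so that
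$$\E\big[(N_n(x)-x)^2\big]\le|x| .$$
This bound extends to all real $x$, because $N_n(x)-x$ is $n$-periodic and vanishes at $0$. For $m\in\Z$ put $t_m=\operatorname{sgn}(m)\,m^4$, and let
$$Q_n=\sum_{m\ne0}\frac{(N_n(t_m)-t_m)^2}{m^6}.$$
Then $\E Q_n\le\sum_{m\ne0}m^{-2}$ for all $n$, and Fatou's lemma shows that $\liminf_nQ_n<\infty$ almost surely. So there are $B<\infty$ and an infinite set $\Nc$ such that $Q_n\le B^2$ for $n\in\Nc$. In particular, $|N_n(t_m)-t_m|\le B|m|^3$ for all $n\in\Nc$ and $m\in\Z$.

Let $n\in\Nc$ and $t_m\le x\le t_{m+1}$, and put $M=\max(|m|,|m+1|)$. We have $t_{m+1}-t_m\le4M^3$ and $M\le1+|x|^{1/4}$. Since $N_n$ is nondecreasing,
$$|N_n(x)-x|\le(B+4)M^3\le(B+4)(1+|x|^{1/4})^3 .$$
Take $x=y_k^{(n)}$, so that $N_n(x)=k$. The right-hand side is at most $|x|/2+B'$, where $B'$ depends only on $B$, and hence $|x|\le2|k|+2B'$. Substituting this into the same inequality gives \eqref{eq:rigidity}.
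\end{proof}

\subsection{Infinite product representation of the limit and the law of its zeros}\label{sec:product}

We can now finish the proof of Theorem \ref{thm:main}. In the first two steps, we fix an outcome for which the conclusions of Corollary \ref{cor:convergence} and Proposition \ref{prop:subsequence} hold.

\paragraph{Convergence of the zeros.}
Since $\xi_\infty(0)=1$, Hurwitz's theorem applies. The zeros of $\xi_\infty$ are therefore real. Moreover, if $x\in\R$ is not a zero, then for all large $n$ the functions $\xi_n$ and $\xi_\infty$ have the same number of zeros between $0$ and $x$, counted with multiplicity. Taking $n\in\Nc$ and using \eqref{eq:rigidity}, we see that this number tends to infinity as $x\to\pm\infty$. We can thus list the zeros of $\xi_\infty$, with multiplicity, as
$$\dots\le y_{-1}\le y_0<0<y_1\le y_2\le\dots$$
Comparing the numbers of zeros at points $x$ just below and just above $y_k$ shows that $y_k^{(n)}\to y_k$ along the full sequence. Setting $y_k^{(\infty)}=y_k$, we deduce that \eqref{eq:rigidity} also holds for $n=\infty$.

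\paragraph{The product formula.}
Fix $z\in\C$. For $n\in\Nc\cup\{\infty\}$ and $k\ge1$, let
$$f_k^{(n)}=\Big(1-\frac z{y_k^{(n)}}\Big)\Big(1-\frac z{y_{-k}^{(n)}}\Big)
=1+\frac{z^2-z\,\big(y_k^{(n)}+y_{-k}^{(n)}\big)}{y_k^{(n)}\,y_{-k}^{(n)}} .$$
By \eqref{eq:rigidity}, there is $k_0$, depending only on $C$, such that $|y_{\pm k}^{(n)}|\ge k/2$ for $k\ge k_0$. For these $k$,
\begin{equation}\label{eq:domination}
|f_k^{(n)}-1|\le\frac{4|z|^2+8C|z|(1+k)^{3/4}}{k^2}.
\end{equation}
This bound is summable and does not depend on $n$. In particular, $\prod_kf_k^{(n)}$ converges absolutely for every $n\in\Nc\cup\{\infty\}$.

Now let $n\in\Nc$. Euler's product for the sine gives, for real $y\notin n\Z$,
$$\frac{\sin(\pi(y-z)/n)}{\sin(\pi y/n)}=\lim_{L\to\infty}\prod_{|l|\le L}\Big(1-\frac z{y+ln}\Big).$$
Insert this in \eqref{eq:sines} and use $y_j^{(n)}+ln=y_{j+ln}^{(n)}$. We find that $e^{-i\pi z}\xi_n(z)$ is the limit, as $L\to\infty$, of the product of the factors $1-z/y_k^{(n)}$ over $-Ln<k\le(L+1)n$. This range differs from $|k|\le Ln$ by $n+1$ indices, and the corresponding factors tend to $1$. Hence
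$$\xi_n(z)=e^{i\pi z}\Big(1-\frac z{y_0^{(n)}}\Big)\prod_{k\ge1}f_k^{(n)} .$$
Let $n\to\infty$ in $\Nc$. The left-hand side tends to $\xi_\infty(z)$. On the right, each factor converges, because $y_k^{(n)}\to y_k\ne0$, and \eqref{eq:domination} allows us to pass to the limit in the product. So $\xi_\infty$ is given by the product in \eqref{eq:main}. Together with Corollary \ref{cor:convergence}, this proves \eqref{eq:main} along the full sequence.

\paragraph{The law of the zeros.}
Let $J$ be a bounded open interval and let $F$ be continuous with compact support in $J^r$. For $n\le\infty$, denote by $\Sigma_n$ the sum on the left of \eqref{eq:dyson}. The $y_k^{(n)}$ are monotone in $k$ and converge to the $y_k$, which tend to $\pm\infty$ with $k$. Hence, almost surely, only a fixed finite set of indices contributes to $\Sigma_n$ for large $n$, and $\Sigma_n\to\Sigma_\infty$.

We also have $|\Sigma_n|\le\|F\|_\infty X^r$, where $X$ counts the $y_k^{(n)}$ in $J$. By \eqref{eq:factorial}, the sequence $(\Sigma_n)_{n\ge|J|}$ is bounded in $L^2$, so the expectations converge. Since $K_n\to K$ locally uniformly, \eqref{eq:dyson} gives
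$$\E\,\Sigma_\infty=\int_{\R^r}F(u)\det\big(K(u_a-u_b)\big)_{a,b=1}^r\,du .$$
This identifies the correlation measures of $(y_k)$. The second of them gives no mass to the diagonal, so the $y_k$ are almost surely distinct. They therefore form a sine-kernel process, and Theorem \ref{thm:main} is proved. \qed

\end{document}
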